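\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal W_q}
\newcommand{\WLie}{\mathcal W_{q,\mathrm{Lie}}}
\newcommand{\Xcan}{\check X_{\mathrm{can}}}
\newcommand{\XLie}{\check X_{\mathrm{Lie}}}
\newcommand{\ocan}{\omega_{\mathrm{can}}}
\newcommand{\dv}{\operatorname{div}}

\title[On the mirror theorem for even quadrics]{On the mirror theorem for even-dimensional quadrics: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Pech, Rietsch and Williams that the Dubrovin connection of an even-dimensional quadric embeds in the Gauss-Manin system of its canonical Landau-Ginzburg model. We identify the total space of the mirror family with an open subset of affine space on which the superpotential is a quadratic form. Each case of the quantum Chevalley formula then becomes one integration by parts, and a formal Gaussian integral proves injectivity. The same integrations by parts show that the embedding is onto, a result which Lam and Templier obtained using the geometric Langlands correspondence. Finally, we recover the isomorphism between the canonical and the Lie-theoretic mirror by linear algebra.
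\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex Fano variety of Picard rank one. Its small quantum product defines the Dubrovin connection, and hence a module $M_A$ over $D=\C[\hbar^{\pm1},q^{\pm1}]\langle\partial_\hbar,\partial_q\rangle$. Mirror symmetry asks for a Landau-Ginzburg (LG) model whose Gauss-Manin system $M_B$ reproduces $M_A$.

For a quadric of even dimension, Givental's mirror theorem \cite{Giv} describes the submodule of $M_A$ generated by the unit, which misses the primitive middle cohomology. Pech, Rietsch and Williams \cite{PRW} recovered all of $M_A$ from an LG model on a dual quadric. In this paper we prove their theorem, and its strengthening to an isomorphism, directly from the definitions and the quantum Chevalley formula. We first recall the LG models, then state the theorem and compare its proofs.

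\subsection{Overview of LG models for even quadrics}

Throughout, $X=Q_N$ is the smooth quadric of dimension $N=2n\geq4$. (In the notation of \cite{PRW}, $n=m-1$.) Its Schubert basis consists of classes $\sigma_i\in H^{2i}(X,\C)$ for $0\le i\le N$ and a second middle class $\sigma_n'$.

\subsubsection*{The canonical mirror.}
Take homogeneous coordinates $p_0,\dots,p_N,p_n'$ on $\mathbb P^{N+1}$, one for each Schubert class, and put
\begin{equation}\label{e:delta}
\delta_\ell=\sum_{k=0}^{\ell}(-1)^kp_{\ell-k}\,p_{N-\ell+k}\qquad(0\le\ell<n).
\end{equation}
The dual quadric $\check Q_N$ has the equation $p_np_n'=\delta_{n-1}$, and $\Xcan\subset\check Q_N$ is the open set where $\delta_0\cdots\delta_{n-1}\neq0$. We always set $p_0=1$, so that $\delta_0=p_N$. The superpotential is
\begin{equation}\label{e:W}
\W=p_1+\sum_{\ell=1}^{n-2}\frac{p_{\ell+1}\,p_{N-\ell}}{\delta_\ell}+\frac{p_{n+1}}{p_n}+\frac{p_{n+1}}{p_n'}+q\frac{p_1}{p_N}.
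\end{equation}
The volume form with simple poles along the boundary of $\Xcan$ is, up to a scalar,
\[
\ocan=\frac{dp_1\wedge\dots\wedge dp_{N-1}\wedge dp_n'}{\delta_0\cdots\delta_{n-1}}.
\]

\subsubsection*{The Lie-theoretic mirror.}
Rietsch \cite{Rie} attached an LG model $(\XLie,\WLie)$ to every flag variety. For $Q_N$ it is isomorphic to $(\Xcan,\W)$ by \cite[Theorem 3.2]{PRW}, a comparison which Spacek and Wang \cite{SW} extended to all cominuscule spaces. We give a direct proof for $Q_N$ in Section~\ref{s:Lie}. It is not needed for the mirror theorem.

\subsection{The mirror theorem}

The modules $M_A$ and $M_B$ are defined in Section~\ref{s:connections}.

\begin{theorem}\label{t:main}
Let $\Psi:M_A\to M_B$ be the $\C[\hbar^{\pm1},q^{\pm1}]$-linear map given by
\[
\sigma_i\mapsto[p_i\,\ocan],\qquad\sigma_n'\mapsto[p_n'\,\ocan].
\]
\begin{enumerate}
\item[(i)] $\Psi$ is a homomorphism of $D$-modules.
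\item[(ii)] $\Psi$ is injective.
\item[(iii)] $\Psi$ is surjective.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the main theorem of \cite{PRW}, Theorem~5.3 there. Part (iii) was conjectured in \cite{PRW} and proved by Lam and Templier \cite{LT}. Our contribution is the proof.

\subsection{Comparison with earlier work}

In \cite{PRW}, part (i) is obtained by expanding $\W$ in two cluster charts and combining its logarithmic derivatives, and for part (ii) the reader is referred to the work of Marsh and Rietsch on Grassmannians \cite{MR}. Lam and Templier treat all minuscule flag varieties, using the Kloosterman $D$-modules of Heinloth, Ng\^o and Yun and a theorem of Zhu from the geometric Langlands program. Chow \cite{Chow} treats all flag varieties, using the equivariant homology of the affine Grassmannian. Hu \cite{Hu} proves a mirror theorem for the Frobenius manifolds of quadrics, working with a birationally equivalent LG model obtained by resolution of singularities.

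Our argument is special to quadrics. It uses one global system of coordinates on $\Xcan\times\C^*_q$, in which $q$ is a polynomial and $\W$ is a quadratic form.
\begin{itemize}
\item Part (i) is read off from a short table of vector fields.
\item For part (ii) we integrate formally against $e^{\W/\hbar}$, which is now a Gaussian.
\item For part (iii) the vector fields of the table eliminate the coordinates one at a time.
\end{itemize}

Several ingredients have precedents. Deriving the Chevalley relations from vector fields is the method of \cite{MR} and \cite{PRW}, and our coordinates come from rescaling the exchange relations used in \cite{PRW}. Charts involving the surface $\{xz\neq1\}$ appear for $Q_3$ in the work of Gorbounov and Smirnov \cite{GS}, and for $Q_3$ and $Q_4$ in that of Hong, Kim and Lau \cite{HKL}. Formal Gaussian integration is classical. The splitting of $M_A$ into a summand of rank one and an irreducible hypergeometric summand is known, compare \cite[Section 6]{FG}. The last step in our proof of (ii) amounts to a special case of the irreducibility criterion for hypergeometric operators \cite{BBH,Katz}, which is also used in \cite{Hu}.

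\section{The canonical LG model as a quadratic form}\label{s:coordinates}

Let $Y=\Xcan\times\C^*_q$. We define regular functions on $Y$ by
\[
u=p_n,\qquad v=p_n',\qquad x_n=u+v,\qquad\delta_{-1}=q,
\]
and, for $0\le i<n$,
\[
x_i=p_i,\qquad
y_i=\begin{cases}p_N+q&\text{if }i=0,\\ p_{N-i}&\text{if }i>0,\end{cases}
\qquad z_i=\frac{y_i}{\delta_i},\qquad t_i=x_iz_i-1.
\]
In particular $x_0=1$. By \eqref{e:delta} we have $x_iy_i=\delta_{i-1}+\delta_i$, that is, $t_i=\delta_{i-1}/\delta_i$. Since $\delta_{n-1}=uv$, it follows that
\begin{equation}\label{e:product}
\delta_i=uv\,t_{i+1}\cdots t_{n-1},\qquad q=uv\,t_0\cdots t_{n-1}.
\end{equation}

\begin{prop}\label{p:coordinates}
The functions $z_0,\dots,z_{n-1},x_1,\dots,x_{n-1},u,v$ identify $Y$ with the open subset $\{uv\,t_0\cdots t_{n-1}\neq0\}$ of $\C^{N+1}$. In these coordinates
\begin{equation}\label{e:quadratic}
\W=z_0x_1+z_1x_2+\dots+z_{n-1}x_n,
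\end{equation}
and $\omega_Y:=\ocan\wedge dq/q$ is $\pm q^{-1}$ times the standard volume form.
\end{prop}

\begin{proof}
Given a point of the open subset, define $\delta_i$ and $q$ by \eqref{e:product}, and put $p_N=\delta_0$ and $p_{N-i}=z_i\delta_i$ for $0<i<n$. Then $p_ip_{N-i}=\delta_{i-1}+\delta_i$ for these $i$, so \eqref{e:delta} and the equation of $\check Q_N$ hold. This defines the inverse morphism. The Jacobian matrix of $(q,p_{N-1},\dots,p_{n+1})$ with respect to $(z_0,\dots,z_{n-1})$ is triangular with diagonal entries $\delta_0,\dots,\delta_{n-1}$, which gives the formula for $\omega_Y$. Finally \eqref{e:quadratic} is \eqref{e:W}, because $z_0x_1=p_1+qp_1/p_N$ and $z_{n-1}x_n=p_{n+1}/u+p_{n+1}/v$.
\end{proof}

For a vector field $\xi$ on $Y$ we write $\dv\xi$ for its divergence with respect to $\omega_Y$. If $\xi=\sum_cg_c\partial_c$ in the coordinates of Proposition~\ref{p:coordinates}, then
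\begin{equation}\label{e:div}
\dv\xi=\sum_c\partial_cg_c-\frac{\xi(q)}{q}.
\end{equation}

\section{The A-model and B-model connections}\label{s:connections}

On the $A$-side we need only $c_1(TX)=N\sigma_1$ and the quantum Chevalley formula \cite{FW}. For $Q_N$ this formula reads
\begin{equation}\label{e:Chevalley}
\begin{aligned}
\sigma_1\star_q\sigma_{n-1}&=\sigma_n+\sigma_n',&\qquad\sigma_1\star_q\sigma_n'&=\sigma_{n+1},\\
\sigma_1\star_q\sigma_{N-1}&=\sigma_N+q\sigma_0,&\sigma_1\star_q\sigma_N&=q\sigma_1,
\end{aligned}
\end{equation}
together with $\sigma_1\star_q\sigma_i=\sigma_{i+1}$ for $i\neq n-1,N-1,N$.

\begin{defn}
Consider the $\C[\hbar,q^{\pm1}]$-modules
\[
M_{A,0}=H^*(X,\C[\hbar,q^{\pm1}]),\qquad
M_{B,0}=\frac{\Omega^N(\Xcan)[\hbar,q^{\pm1}]}{(\hbar d+d\W\wedge{})\,\Omega^{N-1}(\Xcan)[\hbar,q^{\pm1}]}.
\]
For $f\in\C[Y][\hbar]$ we abbreviate $[f\ocan]\in M_{B,0}$ to $[f]$. The $D$-modules $M_A$ and $M_B$ are obtained by inverting $\hbar$, with $D$ acting through the connections
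\begin{align*}
{}^A\nabla_{q\partial_q}&=q\partial_q+\tfrac1\hbar\,\sigma_1\star_q,&
{}^B\nabla_{q\partial_q}[f]&=\bigl[q\partial_qf+\tfrac1\hbar f\,q\partial_q\W\bigr],\\
{}^A\nabla_{\hbar\partial_\hbar}&=\hbar\partial_\hbar+\operatorname{Gr}-\tfrac N\hbar\,\sigma_1\star_q,&
{}^B\nabla_{\hbar\partial_\hbar}[f]&=\bigl[\hbar\partial_\hbar f-\tfrac1\hbar f\,\W\bigr].
\end{align*}
Here $\operatorname{Gr}$ is multiplication by $i$ on $H^{2i}(X,\C)$, and on the $B$-side $\partial_q$ is taken with the Pl\"ucker coordinates $p_i,p_n'$ fixed. We write $\Theta=\hbar\nabla_{q\partial_q}$ on both sides. This operator is already defined on $M_{A,0}$ and $M_{B,0}$.
\end{defn}

The map $\Psi$ is the localization of a map $\Psi_0:M_{A,0}\to M_{B,0}$ given by the same formulas. We will prove parts (ii) and (iii) of Theorem~\ref{t:main} for $\Psi_0$, which implies them for $\Psi$.

\subsection{Comparison of the connections}

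The relations in $M_{B,0}$ and the action of $\Theta$ are captured by one formula for integration by parts.

\begin{lemma}\label{l:parts}
For every vector field $\xi$ on $Y$ we have
\begin{equation}\label{e:parts}
\Theta\bigl[\xi(q)/q\bigr]=\bigl[\xi(\W)+\hbar\dv\xi\bigr].
\end{equation}
The cases with $\xi(q)=0$ span the defining relations of $M_{B,0}$ over $\C[\hbar]$.
\end{lemma}

\begin{proof}
The elements of $\Omega^{N-1}(\Xcan)[q^{\pm1}]$ are the contractions $\iota_\xi\ocan$ with $\xi(q)=0$, and $(\hbar d+d\W\wedge{})\,\iota_\xi\ocan=(\hbar\dv\xi+\xi(\W))\,\ocan$. For $\xi=f\,q\partial_q$, equation \eqref{e:parts} is the definition of $\Theta[f]$. Every vector field is a sum of fields of these two kinds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We use the coordinates of Proposition~\ref{p:coordinates}. For $0\le i<n$ put
\[
\alpha_i=t_i\,\partial_{z_i},\qquad F_i=u\partial_u+v\partial_v+\sum_{i<j<n}\bigl(x_j\partial_{x_j}-z_j\partial_{z_j}\bigr).
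\]
Differentiating \eqref{e:product} and \eqref{e:quadratic} gives the following table.
\begin{equation}\label{e:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|c|c}
\xi&&\xi(q)/q&\xi(\W)\\ \hline
\alpha_i&(0\le i<n)&x_i&t_ix_{i+1}\\
F_i&(0\le i<n)&2&z_ix_{i+1}\\ \hline
\beta_i:=x_iF_i-\alpha_i&(0\le i<n)&x_i&x_{i+1}\\
uv\,\partial_v&&u&y_{n-1}\\
uv\,\partial_u&&v&y_{n-1}\\
\gamma_i:=\delta_{i-1}\,\partial_{x_i}&(0<i<n)&y_i&y_{i-1}\\
q\,\partial_{z_0}&&p_N&qp_1
\end{array}
\end{equation}
In every row $\sum_c\partial_cg_c$ equals the middle entry, so $\dv\xi=0$ by \eqref{e:div}. By Lemma~\ref{l:parts}, $\Theta$ therefore takes the class of the middle entry to the class of the last entry. The last five rows are exactly the quantum Chevalley formula with $p$ in place of $\sigma$. By the Leibniz rule, $\Psi_0$ commutes with $\Theta$.

For the $\hbar$-direction consider $E=F_0+\dots+F_{n-1}$, for which $E(\W)=\W$ and $E(q)=Nq$. It gives $x_j$ the weight $j$, $z_j$ the weight $-j$, and $u,v$ the weight $n$. Hence $E(p)=ip$ if $p$ is a Pl\"ucker coordinate with index $i$. Lemma~\ref{l:parts} for $\xi=pE$ reads $N\Theta[p]=[p\,\W]+i\hbar[p]$. Thus
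\[
{}^B\nabla_{\hbar\partial_\hbar}[p]=i[p]-\tfrac N\hbar\Theta[p],
\]
in agreement with the $A$-side.
\end{proof}

\subsection{Injectivity}

Let $\rho=u-v$, so that $\Psi_0(\sigma_n-\sigma_n')=[\rho]$. We construct the stationary phase expansion of $\int e^{\W/\hbar}f\ocan$ at the critical point of the quadratic form \eqref{e:quadratic}.

\begin{lemma}\label{l:Gauss}
There is a $\C[\hbar,q^{\pm1}]$-linear map $I:M_{B,0}\to\C[q^{\pm1/2}][[\hbar]]$ with $I\circ\Theta=\hbar q\partial_q\circ I$, such that $I[\rho]$ is a nonzero element of $\C[[\hbar]]$ and
\[
I[1]=\sum_{s=-\frac12,-\frac32,\dots}c_s\,q^s,\qquad c_s\in\C[[\hbar]],\quad c_{-1/2}\neq0.
\]
\end{lemma}

\begin{proof}
Put $T=t_0\cdots t_{n-1}$. We replace the coordinates $u,v$ by $x_n=u+v$ and $q=Tuv$. The Jacobian of this substitution is $T\rho$. So $z=(z_0,\dots,z_{n-1})$, $x=(x_1,\dots,x_n)$ and $q$ are local coordinates wherever $\rho\ne0$, and
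\[
\omega_Y=\pm\mu\,dz\wedge dx\wedge\frac{dq}q,\qquad\mu=\frac1{T\rho},\qquad\rho^2=x_n^2-\frac{4q}T.
\]
The polynomial $T$ has constant term $(-1)^n$. We may therefore expand a square root $\rho$ as $q^{1/2}$ times a unit of $\C[q^{-1}][[z,x]]$. This expands $\mu$ and all regular functions on $Y$ in the ring $\C[q^{\pm1/2}][[z,x]]$, compatibly with partial derivatives.

Define the formal Gaussian integral $\langle\ \rangle$ on this ring term by term, linearly over $\C[q^{\pm1/2}]$, by setting
\[
\Bigl\langle\,\prod_{i=0}^{n-1}(z_ix_{i+1})^{k_i}\Bigr\rangle=\prod_{i=0}^{n-1}k_i!\,(-\hbar)^{k_i}
\]
and sending all other monomials to zero. Extend it linearly in $\hbar$. If $c$ is one of the $N$ variables $z_i,x_j$, then $\langle g\,\partial_c\W+\hbar\,\partial_cg\rangle=0$ for every monomial $g$, and hence for every $g$.

Set $I(f)=\langle\mu f\rangle$. Write a vector field on $Y$ in the present coordinates as $\xi=\sum_cg_c\partial_c+g\,q\partial_q$, so that $g=\xi(q)/q$. In these coordinates $\W$ does not involve $q$, and so
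\[
\mu\bigl(\xi(\W)+\hbar\dv\xi\bigr)=\sum_c\bigl(\mu g_c\,\partial_c\W+\hbar\,\partial_c(\mu g_c)\bigr)+\hbar q\partial_q(\mu g).
\]
It follows that $I(\xi(\W)+\hbar\dv\xi)=\hbar q\partial_q\,I(\xi(q)/q)$. By Lemma~\ref{l:parts}, $I$ descends to $M_{B,0}$ and carries $\Theta$ to $\hbar q\partial_q$.

Finally, $I[\rho]=\langle1/T\rangle$ does not involve $q$ and has constant term $(-1)^n$. The claim about $I[1]=\langle\mu\rangle$ holds because $\mu$ is $q^{-1/2}$ times a unit of $\C[q^{-1}][[z,x]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
By the quantum Chevalley formula, the elements $\Theta^j\sigma_0$ for $0\le j\le N$ are
\[
\sigma_0,\ \dots,\ \sigma_{n-1},\ \ \sigma_n+\sigma_n',\ \ 2\sigma_{n+1},\ \dots,\ 2\sigma_{N-1},\ \ 2(\sigma_N+q\sigma_0).
\]
Together with $\sigma_n-\sigma_n'$ they form a basis of $M_{A,0}$. One more application of \eqref{e:Chevalley} gives $\Theta^{N+1}\sigma_0=(4\Theta-2\hbar)(q\sigma_0)$. Applying $I\circ\Psi_0$ to this relation we find
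\[
c_{s-1}=\kappa(s)\,c_s,\qquad\text{where }\ \kappa(s)=\frac{\hbar^Ns^{N+1}}{4s-2}.
\]
In particular $c_s\neq0$ for all $s=-\frac12,-\frac32,\dots$.

Write an element of $\ker\Psi_0$ as a finite sum
\[
a\,(\sigma_n-\sigma_n')+\sum_{j\in\mathbb Z}q^jL_j(\Theta)\,\sigma_0,
\]
where $a\in\C[\hbar,q^{\pm1}]$ and the $L_j$ are polynomials of degree at most $N$ over $\C[\hbar]$. Apply $I\circ\Psi_0$. The integer powers of $q$ give $a\,I[\rho]=0$, so $a=0$. Suppose that some $L_j$ is nonzero. After multiplying by a power of $q$ we may assume that the first such is $L_0$. The coefficient of $q^s$, divided by $c_s$, is
\[
L_0(\hbar s)+\sum_{j\geq1}L_j\bigl(\hbar(s-j)\bigr)\,\kappa(s)\kappa(s-1)\cdots\kappa(s-j+1)=0.
\]
This holds for infinitely many $s$, so it is an identity of rational functions of $s$ over $\C(\hbar)$. Since $\kappa$ has no pole at an integer, every term of the sum over $j$ vanishes to order at least $N+1$ at $s=0$. Then so does $L_0(\hbar s)$, which is impossible for a nonzero polynomial of degree at most $N$.
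\end{proof}

This completes the proof of the theorem of Pech, Rietsch and Williams.

\subsection{Surjectivity}

Applying Lemma~\ref{l:parts} to $f\xi$, where $f\in\C[Y]$ and $\dv\xi=0$, we obtain
\begin{equation}\label{e:parts2}
[f\,\xi(\W)]=\Theta\bigl[f\,\xi(q)/q\bigr]-\hbar\,[\xi(f)].
\end{equation}
We use this identity to reduce all classes to the image of $\Psi_0$, by induction along the chain of rings
\[
R_k=\C[x_1,\dots,x_k,\ z_0,\dots,z_{k-1},\ t_0^{-1},\dots,t_{k-1}^{-1}]\qquad(0\le k\le n).
\]

\begin{lemma}\label{l:reduction}
Let $0\le k<n$, $f\in R_k[z_k,t_k^{-1}]$, $\epsilon\in\{0,1\}$ and $j\geq0$. Then
\begin{gather}
[\rho^\epsilon x_{k+1}t_kf]=\Theta[\rho^\epsilon x_kf]-\hbar[\rho^\epsilon\alpha_k(f)],\label{e:r1}\\
[\rho^\epsilon x_{k+1}^{j+1}f]=\bigl(\Theta-(j+\epsilon)\hbar\bigr)[\rho^\epsilon x_{k+1}^jx_kf]+\hbar[\rho^\epsilon x_{k+1}^j\alpha_k(f)],\label{e:r2}\\
2[y_kf]=\Theta^{N-2k-1}[x_{k+1}f],\qquad[\rho\,y_kf]=0.\label{e:r3}
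\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{e:r1} is \eqref{e:parts2} for $\alpha_k$ and the function $\rho^\epsilon f$. Equation \eqref{e:r2} is \eqref{e:parts2} for $\beta_k$ and the function $\rho^\epsilon x_{k+1}^jf$, on which $F_k$ acts by $j+\epsilon$.

The fields $uv\,\partial_u$, $uv\,\partial_v$, and $\beta_i,\gamma_i$ for $i>k$ annihilate $f$. So $\Theta$ takes each term of the sequence
\[
[x_{k+1}f],\ \dots,\ [x_nf],\ \ 2[y_{n-1}f],\ \dots,\ 2[y_kf]
\]
to the next one. Lastly, the field $uv(u\partial_u-v\partial_v)$ has divergence zero, annihilates $q$ and $f$, and sends $\W$ to $\rho\,y_{n-1}$. Hence $[\rho\,y_{n-1}f]=0$, and the fields $\gamma_i$ with $i>k$ give $[\rho\,y_kf]=\Theta^{n-1-k}[\rho\,y_{n-1}f]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
The image of $\Psi_0$ is stable under $\hbar$, $q^{\pm1}$ and $\Theta$. Call a function $f$ \emph{good} if both $[f]$ and $[\rho f]$ lie in this image. Since $\rho^2\in R_n[q]$, the sum $R_n[q^{\pm1}]+\rho R_n[q^{\pm1}]$ is a ring. It contains the coordinates of Proposition~\ref{p:coordinates} and $q^{-1}$, so it equals $\C[Y]$. It therefore suffices to show that all elements of $R_n$ are good. Those of $R_0=\C$ are good. Assume that those of $R_k$ are good, for some $k<n$.

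Let $S_d$ be the set of polynomials of degree at most $d$ in $z_k$ and $z_k/t_k$ with coefficients in $R_k$. The union of the $S_d$ is $R_k[z_k,t_k^{-1}]$, since $t_k^{-1}=x_k(z_k/t_k)-1$. Each $S_d$ is stable under multiplication by $x_k$. It is also stable under $\alpha_k$, because $\alpha_k$ annihilates $R_k$ and
\[
\alpha_k(z_k)=x_kz_k-1,\qquad\alpha_k(z_k/t_k)=1-x_k(z_k/t_k).
\]
Suppose that the elements of $S_d$ are good, as they are for $d=0$. Take $f\in S_d$ and put $g=t_0\cdots t_{k-1}f\in S_d$. By \eqref{e:r1}, and by \eqref{e:r2} with $j=0$, the functions $x_{k+1}t_kg$ and $x_{k+1}g$ are good. By \eqref{e:r3}, so are
\[
y_kt_kg=q\,z_kf\qquad\text{and}\qquad y_kg=q\,(z_k/t_k)f.
\]
Hence the elements of $S_{d+1}$ are good, and by induction so are those of $R_k[z_k,t_k^{-1}]$. Induction on $j$ in \eqref{e:r2} extends this to $R_k[z_k,t_k^{-1}][x_{k+1}]=R_{k+1}$.
\end{proof}

\section{Comparison with the Lie-theoretic mirror}\label{s:Lie}

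In \cite{PRW} the isomorphism between $\XLie$ and $\Xcan$ is derived from the Berenstein-Zelevinsky twist and from a presentation of the coordinate ring of a unipotent cell due to Geiss, Leclerc and Schr\"oer. In this section we obtain it by applying Gaussian elimination to a reflection.

\subsection{Notations and definitions}

Let $V$ have the ordered basis $a_0,\dots,a_n,b_n,\dots,b_0$, and the symmetric form for which $(a_i,b_i)=(-1)^i$ and all other pairs of basis vectors are orthogonal. We work in $\mathrm{PSO}(V)$ and represent its elements by matrices. Let $B_\pm$ be the upper and lower triangular subgroups, with unipotent radicals $U_\pm$, and let $P$ be the stabilizer of $\C a_0$. The Chevalley generators are
\[
f_i:\ a_{i-1}\mapsto a_i,\ \ b_i\mapsto b_{i-1}\quad(1\le i\le n),\qquad f_{n+1}:\ a_{n-1}\mapsto b_n,\ \ a_n\mapsto b_{n-1},
\]
acting by zero on the other basis vectors, and their transposes $e_i$. The corresponding matrix entries are additive characters $f_i^*$ of $U_-$ and $e_i^*$ of $U_+$.

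Let $\dot w_0$ and $\dot w_P$ represent the longest elements of the Weyl group and of its subgroup $\langle s_2,\dots,s_{n+1}\rangle$, as reduced products of the elements $\dot s_i=\exp(-f_i)\exp(e_i)\exp(-f_i)$. Then $\dot w_P$ fixes $a_0$ and $b_0$, exchanges $a_1$ and $b_1$, and sends $a_i$ to $\pm b_i$ for $0<i<n$. For $q\in\C^*$ put $\tau=\operatorname{diag}(q,1,\dots,1,q^{-1})$. The Lie-theoretic LG model is
\[
\XLie=B_-\dot w_0\cap U_+\tau\dot w_PU_-,\qquad
\WLie(u_+\tau\dot w_Pu_-)=\sum_ie_i^*(u_+^{-1})+\sum_if_i^*(u_-).
\]
The variety $\XLie$ is identified with an open Richardson variety by $g\mapsto gB_-$, see \cite[Section 4.1]{Rie}.

\begin{remark}
We write $u_+^{-1}$ as in \cite{SW}, so that $\WLie$ does not depend on the factorization. The formula in \cite{PRW} is printed with $u_+$. For the factorization used below, this would only replace $q$ by $-q$ in \eqref{e:W}.
\end{remark}

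\subsection{Isomorphism between $\XLie$ and $\Xcan$}

\begin{theorem}[{\cite[Theorem 3.2]{PRW}}]\label{t:Lie}
Send a matrix to its bottom row, read from right to left as $(p_0:\dots:p_n:p_n':p_{n+1}:\dots:p_N)$. This defines an isomorphism $\XLie\to\Xcan$ which identifies $\WLie$ with $\W$.
\end{theorem}

\begin{proof}
Let $V'$ be the orthogonal complement of $a_0$ and $b_0$, identified with $a_0^\perp/\C a_0$. Every $g\in U_+\tau\dot w_PU_-$ has a unique factorization
\[
g=u_+\,\tau\dot w_P\,l^{-1}\nu,
\]
where $u_+$ and $\nu$ lie in the unipotent radicals of $P$ and of its opposite, and $l\in U_-\cap\mathrm{SO}(V')$. The factors depend regularly on $g$. The bottom rows of $g$ and $\nu$ are proportional, and they identify the possible $\nu$ with the points of $\check Q_N$ where $p_0=1$. Explicitly, put
\[
\pi=\sum_{i=1}^{n-1}(-1)^i(p_ia_i+p_{N-i}b_i)+(-1)^n(p_na_n+p_n'b_n).
\]
The equation of $\check Q_N$ says that $(\pi,\pi)=-2p_N$, and we have
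\[
\nu a_0=a_0-\pi+p_Nb_0,\qquad\nu c=c+(\pi,c)\,b_0\quad(c\in V'),\qquad\nu b_0=b_0.
\]

Now $g\in B_-\dot w_0$ if and only if
\begin{equation}\label{e:flag}
g\cdot\operatorname{span}(a_0,\dots,a_k)=\operatorname{span}(b_0,\dots,b_k)\qquad(0\le k<n).
\end{equation}
We fix $\nu$ and solve these conditions for $u_+$ and $l$. For $k=0$ the condition is that $p_N\neq0$ and
\begin{equation}\label{e:uplus}
u_+^{-1}b_0=b_0-\frac q{p_N}\,\dot w_Pl^{-1}\pi+\frac{q^2}{p_N}\,a_0.
\end{equation}
For each $l$ this has exactly one solution $u_+$, because the unipotent radical of $P$ acts simply transitively on the isotropic vectors with $b_0$-coefficient $1$.

Assume \eqref{e:uplus}. The left side of \eqref{e:flag} is then isotropic and contains $b_0$. So it is the sum of $\C b_0$ and its intersection with $a_0^\perp$, and this intersection lies in $V'$. Computing modulo $a_0$, we find that the intersection is $\dot w_Pl^{-1}rA_k$, where $A_k=\operatorname{span}(a_1,\dots,a_k)$ and
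\[
r(c)=c+\frac{(\pi,c)}{p_N}\,\pi\equiv\nu\Bigl(c-\frac{(\pi,c)}{p_N}\,a_0\Bigr)
\]
is the reflection of $V'$ in $\pi$. The remaining conditions are therefore $lA_k=rA_k$ for $0<k<n$.

By the Bruhat decomposition of $\mathrm{SO}(V')$, the map $l\mapsto(lA_k)_{0<k<n}$ is an isomorphism onto the big cell. This consists of the isotropic flags whose $k$-th member projects isomorphically to $A_k$ along the other basis vectors, for every $k$. Let $\pi_k$ be the projection of $\pi$ to $A_k$. The composition of $r|_{A_k}$ with this projection is $c\mapsto c+(\pi,c)\pi_k/p_N$, and its determinant is
\[
1+\frac{(\pi,\pi_k)}{p_N}=(-1)^k\frac{\delta_k}{p_N}.
\]
Thus \eqref{e:flag} has a solution exactly when $\delta_0\cdots\delta_{n-1}\neq0$. The solution is then unique and depends regularly on $\nu$. This proves that $\XLie\to\Xcan$ is an isomorphism.

It remains to compare the superpotentials. For $0<k<n$, the vector $la_k$ is the element of $rA_k$ which projects to $a_k$, namely
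\[
la_k=r(a_k-\lambda_k\pi_k)=a_k+\lambda_k(\pi-\pi_k),\qquad\lambda_k=(-1)^k\frac{p_{N-k}}{\delta_k}.
\]
Reading off the coefficient of $a_{k+1}$, and for $k=n-1$ also that of $b_n$, we get
\[
f_{k+1}^*(l^{-1})=\frac{p_{k+1}\,p_{N-k}}{\delta_k}\quad(0<k<n),\qquad f_{n+1}^*(l^{-1})=\frac{p_n'\,p_{n+1}}{\delta_{n-1}}.
\]
Moreover $f_1^*(\nu)=p_1$, and the coefficient of $b_1$ in \eqref{e:uplus} is $e_1^*(u_+^{-1})=qp_1/p_N$. All the other characters vanish on $l$, $\nu$ and $u_+$. Since $\delta_{n-1}=p_np_n'$, the sum of these terms is \eqref{e:W}.
\end{proof}

\begin{thebibliography}{PRW16}

\bibitem[BBH88]{BBH}
F.~Beukers, W.~D. Brownawell, and G.~Heckman, \emph{Siegel normality}, Ann. of Math. (2) \textbf{127} (1988), 279--308.

\bibitem[Cho23]{Chow}
C.~H. Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[FG09]{FG}
E.~Frenkel and B.~Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. (2) \textbf{170} (2009), 1469--1512.

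\bibitem[FW04]{FW}
W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004), 641--661.

\bibitem[Giv96]{Giv}
A.~Givental, \emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[GS13]{GS}
V.~Gorbounov and M.~Smirnov, \emph{Some remarks on Landau-Ginzburg potentials for odd-dimensional quadrics}, arXiv:1304.0142.

\bibitem[HKL18]{HKL}
H.~Hong, Y.~Kim, and S.-C. Lau, \emph{Immersed two-spheres and SYZ with application to Grassmannians}, arXiv:1805.11738.

\bibitem[Hu22]{Hu}
X.~Hu, \emph{Mirror symmetry for quadric hypersurfaces}, arXiv:2204.07858.

\bibitem[Kat90]{Katz}
N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies, vol.~124, Princeton University Press, 1990.

\bibitem[LT17]{LT}
T.~Lam and N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, arXiv:1705.00758.

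\bibitem[MR13]{MR}
R.~J. Marsh and K.~Rietsch, \emph{The $B$-model connection and mirror symmetry for Grassmannians}, arXiv:1307.1085.

\bibitem[PRW16]{PRW}
C.~Pech, K.~Rietsch, and L.~Williams, \emph{On Landau-Ginzburg models for quadrics and flat sections of Dubrovin connections}, Adv. Math. \textbf{300} (2016), 275--319, arXiv:1404.4844.

\bibitem[Rie08]{Rie}
K.~Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442.

\bibitem[SW24]{SW}
P.~Spacek and C.~Wang, \emph{Canonical Landau-Ginzburg models for cominuscule homogeneous spaces}, arXiv:2410.05070.

\end{thebibliography}

\end{document}
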